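\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\be}{{\bf e}}
\newcommand{\bS}{{\bf S}}
\newcommand{\gd}{g_{\mathrm d}}
\newcommand{\gs}{g_{\mathrm s}}
\newcommand{\gf}{g_{\mathrm f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pe}{\Phi_{\mathrm e}}
\newcommand{\Po}{\Phi_{\mathrm o}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exactly helical ground states of dipolar spin-1 Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state of a ferromagnetic spin-1 condensate in an infinite cylindrical trap is a spin helix, throughout the easy-plane phase and for every sufficiently weak dipolar coupling. The three-dimensional Gross--Pitaevskii energy is minimized over states of arbitrary axial period, with no Ansatz and no symmetry constraint. Up to a rotation and a phase there are exactly two minimizers, a right-handed and a left-handed helix. At zero quadratic Zeeman shift, the same holds in the inversion-symmetric class in which helices were previously found numerically. The asymptotic pitch, including its prefactor, is obtained in closed form. The results apply to both the full and the Larmor-averaged dipolar interaction.
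\end{abstract}

\maketitle

\section{Introduction}

A helix has a handedness, and usually the handedness is inherited. A screw takes it from the tool that cut the thread, and the spin spirals of MnSi take it from a crystal lacking inversion symmetry~\cite{Bak1980}. A helix formed by mirror-symmetric forces is more delicate. Both senses of winding are then equally good, and one must explain why the system keeps to one of them, at a constant rate, along its whole length.

Spinor Bose--Einstein condensates (BECs) with magnetic dipolar forces pose this question in a clean form. Helices have been imprinted on ferromagnetic ${}^{87}$Rb gases and seen to break up~\cite{Vengalattore2008}. Calculations predict that dipolar forces create spin textures in equilibrium~\cite{Yi2006,Kawaguchi2006}, including helical ones in elongated traps~\cite{Huhtamaki2010a}. Huhtam\"aki and Kuopanportti~\cite{HK} considered a spin-1 BEC in an infinite cylinder. They imposed screw symmetry and an inversion symmetry about the axis, and found numerically that the lowest branch of solutions has its energy minimum at a nonzero wave vector $\kappa$.

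A quadratic Zeeman shift favors transverse magnetization and hence helices. In planar condensates this has been shown with trial states, Bogoliubov spectra, and simulations~\cite{Kjall2009,Kawaguchi2010}. Most recently, Scheiermann {\it et al.}~\cite{Scheiermann2026} found spirals of either handedness in simulations of elongated two-component dysprosium gases. Assuming a Gaussian cross section and a linearly winding phase, they traced the effect to an energy gain proportional to $\kappa^2\ln(1/\kappa)$, and noted that it makes $\kappa$ exponentially small at weak coupling. That mechanism is the one at work below. All of these results rest on an Ansatz or on numerical relaxation. To our knowledge, it has not been proved for any dipolar condensate that a helix is the global minimum.

Here we give such a proof for the spin-1 cylinder at weak dipolar coupling. It excludes, uniformly in the length of the system, modulated twists, domains of opposite handedness, density waves, and all other competitors. In the setting of Ref.~\cite{HK}, screw symmetry thereby becomes a conclusion. With a quadratic Zeeman shift, the inversion constraint is removed as well. We also determine the pitch without assuming a shape for the cross section.

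For classical spins on a lattice, spiral ground states can be established by the Luttinger--Tisza method~\cite{Luttinger1946,Lyons1960}, which requires a quadratic energy and spins of fixed length. Proofs of periodic order in continuum models typically use reflection positivity~\cite{Giuliani2009,Daneri2019}, which produces mirror-symmetric patterns. Neither applies directly to a chiral state of a compressible gas. We combine a convexity argument in the Luttinger--Tisza spirit with the collective-coordinate decomposition of soliton theory~\cite{Weinstein1985} and a local comparison argument of the kind used in Ref.~\cite{Alberti2009}.

\section{Theory}

We use the oscillator units of the radial trap and write $\br=(x,y)$. The spinor is expressed in Cartesian components, $\psi_{\pm1}=(\mp\psi_x+i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$, with $\psi_\perp=(\psi_x,\psi_y)$. The density is $n=|\psi|^2$ and the magnetization is $\bM[\psi]=\psi^\dagger\bS\psi=-i\psi^*\times\psi$. A function of $\br$ alone is called a profile. For profiles, $(f,f')=\re\int d^2r\,f^\dagger f'$, and $\|f\|$ is the corresponding norm. The nondipolar energy of a profile is
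\begin{equation}
W(\psi)=(\psi,h\psi)+q\|\psi_\perp\|^2+\frac12\int d^2r\,\big(gn^2+\gs|\bM|^2\big),
\end{equation}
where $h=h_0-\mu$, $h_0=(-\nabla_\br^2+r^2)/2$, and $q$ is the quadratic Zeeman shift. We fix $\mu>1$, $\gs<0$, and $\gf\equiv g+\gs>0$.

A state is any $\Psi(\br,z)$ of locally finite energy such that $\Psi(\br,z+L)=e^{i\alpha}\Psi(\br,z)$ for some period $L$ and phase $\alpha$. Both are arbitrary. With $\av{\cdot}$ denoting the average over $z$, the energy per unit length is
\begin{equation}
\label{E}
E[\Psi]=\big\langle\tfrac12\|\partial_z\Psi\|^2+W(\Psi)\big\rangle+\gd\cD[\bM],
\qquad \cD[\bM]=\tfrac12\av{(\bM,D\bM)}.
\end{equation}
At wave vector ${\bf K}=(\bp,k)$, the dipolar operator $D$ multiplies by the matrix $4\pi({\bf K}{\bf K}^T/K^2-1/3)$. For $q=0$, the stationary points of $E$ solve the Gross--Pitaevskii equation of Ref.~\cite{HK}.

A shift $q>0$ can be produced by microwave dressing~\cite{Gerbier2006} or by an axial bias field. In the latter case the linear Zeeman term drops out in the rotating frame, and $D$ is replaced by its average over spin rotations about $z$~\cite{Kawaguchi2010}. We treat this Larmor-averaged interaction too.

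Let $f>0$ be the decaying solution of $(h+gf^2)f=0$, and define
\begin{equation}
q_{\mathrm c}=-\inf\operatorname{spec}\big[h+(g+2\gs)f^2\big]>0 .
\end{equation}
The interval $0<q<q_{\mathrm c}$ is the easy-plane, or broken-axisymmetry, phase~\cite{Murata2007} of the trapped gas. Let $T$ be the map $\psi_k(\br)\mapsto\psi^*_{-k}(-\br)$, which in Cartesian form reads $(\psi_\perp,\psi_z)(\br)\mapsto(-\psi_\perp^*,\psi_z^*)(-\br)$. It is a symmetry of $E$. We consider two cases.
\begin{itemize}
\item[(A)] $0<q<q_{\mathrm c}$, and all states are admissible.
\item[(B)] $q=0$, and the admissible states obey $T\Psi=\Psi$, the spinor condition given in Ref.~\cite{HK}.
\end{itemize}
Some constraint is necessary at $q=0$. Indeed $D\ge-4\pi/3$ and $|\bM|\le n$, and the axially polarized state saturates both bounds.

Rotations about the axis are generated by $J=L_z+S_z$. They act on the magnetization as $\bM[e^{i\theta J}\psi]=R_\theta\bM[\psi]$. A helix is a state $e^{ikzJ}\psi(\br)$, and its energy is
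\begin{equation}
e(\psi,k)=W(\psi)+\tfrac12k^2\|J\psi\|^2+\gd\cD\big[R_{kz}\bM[\psi]\big].
\end{equation}
Let $e_*$ be the infimum of $e$ over all $k$ and all profiles with $T\psi=\psi$. This is the reduced problem of Ref.~\cite{HK}. For such profiles $\bM_\perp$ is even in $\br$ and $M_z$ is odd.

Finally, let $a(r),b(r)>0$ minimize $W(0,-ia,b)$, and put $\Phi_0=(0,-ia,b)$. This is the nondipolar ground state (Appendix~\ref{appA}), with magnetization $m_0\be_x$, $m_0=2ab$.

\section{Results}

\begin{theorem}
\label{thm1}
In cases {\rm(A)} and {\rm(B)}, for the full or the Larmor-averaged interaction, there is a constant $g_*>0$ depending only on $\mu,g,\gs,q$ such that the following holds for $0<\gd<g_*$. The infimum $e_*$ is attained at a pair $(\Phi,\kappa)$ with $\kappa>0$. Every admissible state satisfies $E[\Psi]\ge e_*$, with equality if and only if
\begin{equation}
\label{helices}
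\Psi(\br,z)=e^{i\chi}e^{i(\theta\pm\kappa z)J}\Phi(\pm\br)
\end{equation}
for constants $\chi$ and $\theta$ and one choice of the sign.
\end{theorem}

The theorem is stated at fixed $\mu$. It follows that the helices are also the only minimizers among states with the same mean number of particles per unit length, $N=\|\Phi\|^2$. Their total axial magnetization vanishes, so they remain the minimizers if that quantity is constrained to zero.

\begin{theorem}
\label{thm2}
As $\gd\to0$,
\begin{equation}
\label{pitch}
\kappa=\frac{2}{\bar r}\exp\Big(-\gamma-\frac12-\frac{\tilde I}{\gd\tilde P^2}\Big)\,[1+o(1)],
\qquad
\ln\bar r=\frac{\iint m_0(r)m_0(r')\ln|\br-\br'|}{(\int m_0)^2}.
\end{equation}
Here $\gamma$ is Euler's constant, and $\tilde I=\int a^2$ and $\tilde P=2\int ab$ are computed from the radial nondipolar problem with $\gs$ replaced by $\gs+2\pi\gd/3$. In case {\rm(B)}, $\tilde I/\tilde P^2$ may be replaced by $1/(2N)$.
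\end{theorem}

The shift of $\gs$ describes the deformation of the cross section by the dipolar field. Because the exponent is divided by $\gd$, this deformation in general changes $\kappa$ by a finite factor even as $\gd\to0$.

The central step of the proof is an identity that holds at any coupling. Take a smooth, rapidly decaying transverse magnetization profile $\bmm_\perp$ and twist it by an arbitrary angle $\theta(z)$, with $e^{i\theta}$ periodic. Let $w_j(p)$ be the squared modulus of the $j$th angular Fourier coefficient of $\bp\cdot\hat\bmm_\perp(\bp)$, and expand $e^{ij\theta(z)}=\sum_kc_{jk}e^{ikz}$. The twist multiplies the $j$th coefficient by $e^{ij\theta}$, so
\begin{equation}
\label{transverse}
\cD[R_\theta\bmm_\perp]=-\frac{2\pi}{3}\|\bmm_\perp\|^2+\sum_{j,k}|c_{jk}|^2\int_0^\infty\frac{w_j(p)\,p\,dp}{p^2+k^2}.
\end{equation}
For $\theta=\kappa z$ the sum equals
\begin{equation}
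A(\kappa^2)=\sum_j\int_0^\infty\frac{w_j(p)\,p\,dp}{p^2+j^2\kappa^2}.
\end{equation}
For any $\theta$ we have the sum rules $\sum_k|c_{jk}|^2=1$ and $\sum_kk^2|c_{jk}|^2=j^2\av{\theta'^2}$. We expand $1/(p^2+k^2)$ to first order in $k^2$ about $j^2\kappa^2$ and keep the exact remainder. With $\lambda=\av{\theta'^2}-\kappa^2$, this gives, for every $\kappa>0$,
\begin{equation}
\label{convex}
\cD[R_\theta\bmm_\perp]=\cD[R_{\kappa z}\bmm_\perp]+\lambda A'(\kappa^2)
+\sum_{j\ne0}\sum_k|c_{jk}|^2\int_0^\infty\frac{(k^2-j^2\kappa^2)^2\,w_j(p)\,p\,dp}{(p^2+j^2\kappa^2)^2(p^2+k^2)} .
\end{equation}

The last term is nonnegative, and the kinetic energy of the twist depends only on $\av{\theta'^2}$. Choosing $\lambda=0$ shows that {\it a rigid, transversely magnetized cross section is best twisted at a constant rate, whatever the value of $\gd>0$}. For a uniform infinite cylinder, this justifies a linear phase of the kind assumed in Ref.~\cite{Scheiermann2026}.

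In the condensate the cross section is not rigid, and it may carry an axial magnetization whose sign follows the handedness. Since $\kappa$ is exponentially small, these effects cannot be discarded as higher-order corrections in $\gd$. We therefore expand about the exact optimal helix, with the handedness chosen separately at each $z$. The terms of first order then cancel exactly. All other errors are absorbed by the positive terms, namely the remainder in Eq.~(\ref{convex}), the energy of the mass flow, and the cost of deforming the cross section. Appendix~\ref{appC} constructs the helix and proves Theorem~\ref{thm2}. Appendices~\ref{appD} and~\ref{appE} prove Theorem~\ref{thm1}.

\section{Discussion}

We have shown that an arbitrarily weak dipolar interaction turns the easy-plane ground state of a cylindrical spin-1 condensate into an exact helix. The helix is unique up to symmetries, and its handedness is chosen spontaneously. The two-dimensional problem of Ref.~\cite{HK} thus gives the true three-dimensional minimum in case (A), and the minimum under the inversion constraint alone in case (B).

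Equation~(\ref{pitch}) becomes elementary in case (B) if the density is approximated by a Thomas--Fermi parabola of radius $R_{\rm TF}$. The angular average of $\ln|\br-\br'|$ is $\ln\max(r,r')$, which yields $\ln(\bar r/R_{\rm TF})=-\int_0^1(2t^2-t^4)^2dt/t=-11/24$. Restoring $\hbar$ and the atomic mass $m_{\rm a}$, we find
\begin{equation}
\kappa R_{\rm TF}\simeq1.08\,\exp\Big(-\frac{\hbar^2}{2m_{\rm a}\gd N}\Big).
\end{equation}
The length scale of the pitch is the radius of the cloud. This is in line with the observation in Ref.~\cite{HK} that the pitch does not follow the dipolar coherence length.

The theorems concern mean-field theory in an infinite cylinder, and the proof gives no numerical value for $g_*$. The rubidium parameters of Ref.~\cite{HK} correspond to $m_{\rm a}\gd N/\hbar^2=1$, where using Eq.~(\ref{pitch}) would be an extrapolation. In our regime $\Phi$ is uniformly close to $\Phi_0$, so any vortex lines lie in the dilute outskirts of the gas. Whether the helix remains globally optimal at stronger coupling, where Ref.~\cite{HK} finds Mermin--Ho vortices inside the cloud, is left open.

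\appendix

\section{The nondipolar problem}
\label{appA}

In all appendices, the constants $c,C>0$ and those implied by $\lesssim$ depend only on $\mu,g,\gs,q$. The symbol $o(1)$ refers to $\gd\to0$ and is uniform in the state and its period. We set $\|\xi\|_X^2=(\xi,h_0\xi)$ and $Q(\xi)=\|\xi\|_X^2+\|\xi\|_{L^4}^4$. The space $X$ embeds compactly in $L^2\cap L^4$. Derivatives of $W$ refer to the real inner product. The orthogonal involution $T$ commutes with $iJ$ and anticommutes with $i$.

\begin{lemma}
\label{lem1}
The admissible profiles minimizing $W$ form the set $\cV=\{e^{i\chi}e^{i\theta J}\Phi_0\}$, where $e^{i\chi}=\pm1$ in case {\rm(B)}. On admissible $\xi$ orthogonal to $i\Phi_0$ and $iJ\Phi_0$, one has $(\xi,W''(\Phi_0)\xi)\ge c\|\xi\|_X^2$. If $\xi$ is the difference between an admissible $\psi$ and an $L^2$-nearest point of $\cV$, and $W_0=W(\Phi_0)$, then
\begin{equation}
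\label{growth}
cQ(\xi)\le W(\psi)-W_0\le CQ(\xi).
\end{equation}
\end{lemma}

{\it Proof.} A minimizing pair $a,b\ge0$ exists by compactness. Put $n_0=a^2+b^2$ and $\nu=b^2-a^2$. Then $H_aa=H_bb=0$, where
\[
H_a=h+q+\gf n_0-|\gs|\nu,\qquad H_b=h+\gf n_0+|\gs|\nu .
\]
For $q=0$ we take $a=b$, with $\sqrt{n_0}$ the positive scalar minimizer at coupling $\gf$. For $q>0$, replacing $(a,b)$ by $(\min(a,b),\max(a,b))$ changes only the Zeeman term, so $\nu\ge0$. The equations exclude $\nu\equiv0$ unless $a\equiv0$. If $a\equiv0$, then $b=f$, and $H_a$ has a negative eigenvalue because $q<q_{\mathrm c}$, which contradicts minimality. Thus $a,b>0$ by the maximum principle. Consequently $H_a,H_b\ge0$, with simple zero modes $a$ and $b$.

Using $|\bM|^2=n^2-|\psi\cdot\psi|^2$, we obtain the identity
\begin{equation}
\label{squares}
W(\psi)-W_0=(\psi_\perp,H_a\psi_\perp)+(\psi_z,H_b\psi_z)+\frac12\int d^2r\,\big[\gf(n-n_0)^2+|\gs|Z\big],
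\end{equation}
where, with $t=|\psi_z|^2-|\psi_\perp|^2\le|\psi\cdot\psi|$,
\[
Z=(|\psi\cdot\psi|-\nu)^2+2\nu(|\psi\cdot\psi|-t)=(t-\nu)^2+4|\re\psi_z^*\psi_\perp|^2-M_z^2 .
\]
By the first form of $Z$, every term in Eq.~(\ref{squares}) is nonnegative. Equality requires $\psi=(av,b\beta)$ with constants $v\in\mathbb C^2$ and $\beta\in\mathbb C$. For $q>0$, the conditions $n=n_0$ and $Z=0$ on the set $\nu>0$ give $|v|=|\beta|=1$ and $v\cdot v=-\beta^2$. For $q=0$ they give $|v|^2+|\beta|^2=2$ and $v\cdot v=-\beta^2$, while $T\psi=\psi$ makes $v$ imaginary and $\beta$ real. In either case $v$ is $-i\beta$ times a real unit vector. In particular $(a,b)$ is unique, hence radial, and the minimizers form $\cV$.

For $\psi=\Phi_0+\xi$, the second form of $Z$ gives the quadratic part of the integral term in Eq.~(\ref{squares}) as
\begin{multline*}
2\int d^2r\,\Big\{\gf(b\re\xi_z-a\im\xi_y)^2\\
+|\gs|\big[(b\re\xi_z+a\im\xi_y)^2+(b\re\xi_y-a\im\xi_z)^2+\nu(\re\xi_x)^2\big]\Big\}.
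\end{multline*}
The kernel of $W''(\Phi_0)$ is therefore spanned by $i\Phi_0$, by $iJ\Phi_0\propto(ia,0,0)$, and, only for $q=0$, by $(a,0,0)$. The last vector is odd under $T$ and so is inadmissible. Since $W''(\Phi_0)-2h_0$ is bounded, the spectrum is discrete, and coercivity off the kernel follows.

The cubic term in the expansion of $W$ is $\lesssim\|\xi\|\,\|\xi\|_{L^4}^2$, and the quartic term is at least $\gf\|\xi\|_{L^4}^4/2$. This proves the upper bound in Eq.~(\ref{growth}), and the lower bound for small $\|\xi\|$. For large $Q(\xi)$ the lower bound follows from $W(\psi)\ge cQ(\psi)-C$, and in the remaining range it follows by compactness. $\square$

\section{The dipolar kernel}
\label{appB}

Inverting the Fourier transform in $k$ gives
\begin{equation}
(D\bM)(z)=D^{\rm loc}\bM(z)+\int ds\,G(s)\bM(z+s),
\end{equation}
where $D^{\rm loc}=4\pi(\be_z\be_z^T-1/3)$. The operator $G(s)$ multiplies by $2\pi pe^{-p|s|}{\bf v}{\bf v}^T$, with ${\bf v}=\bp/p-i\,{\rm sgn}(s)\be_z$, and it commutes with $R_\theta$. Introduce the rotation-invariant norms
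\[
|f|_s^2=\int d^2p\,pe^{-p|s|}|\hat f(\bp)|^2,\qquad \|f\|_Y^2=\int ds\,(1+|s|)|f|_s^2 .
\]
Then
\begin{equation}
\label{G}
|(f,G(s)f')|\lesssim|f|_s|f'|_s,\qquad \|f\|\lesssim\|f\|_Y\lesssim\|f\|_{L^1}+\|f\| .
\end{equation}
For a Schwartz function, $|f|_s$ is bounded by a Schwartz seminorm times $(1+|s|)^{-3/2}$. If $\int f=0$, the exponent improves to $-5/2$.

Let $\bmm$ be the magnetization of a $T$-symmetric Schwartz profile. Write $\bmm_z=m_z\be_z$, $P=|\int\bmm|$, and $\dot\bmm=\partial_\theta R_\theta\bmm|_{\theta=0}$. The field of the helix $R_{kz}\bmm$ at $z=0$ is $D_k\bmm=D^{\rm loc}\bmm+\int ds\,G(s)R_{ks}\bmm$. By Eq.~(\ref{G}),
\begin{equation}
\label{Dk}
|(f,D_k\bmm)|\lesssim\|f\|_Y\|\bmm\|_Y,\qquad
|(f,(D_k-D_{k'})\bmm)|\lesssim|k-k'|\,\|f\|_Y\|\dot\bmm\|_Y .
\end{equation}
The dipolar energy of the helix is a constant plus $A(k^2)+B(k)$, where
\begin{equation}
\label{B}
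B(k)=\int ds\,F_\sigma(s,\sigma ks),\qquad
F_\sigma(s,t)=\sigma(\bmm_z,G(s)R_t\bmm_\perp)+\tfrac12(\bmm_z,G(s)R_t\bmm_z).
\end{equation}
The integral is the same for $\sigma=\pm1$, because at fixed $t$ the first term of $F_\sigma$ is odd in $s$ and the second is even. Let $F^{(l)}(s)=\sup_{\sigma,t}|\partial_t^lF_\sigma(s,t)|$. Then
\begin{equation}
\label{Fl}
F^{(l)}(s)\lesssim|m_z|_s\,|\partial_t^lR_t\bmm|_s .
\end{equation}
Since $m_z$ is odd, this decays as $|s|^{-4}$, so $B$ is twice continuously differentiable.

Taylor expansion of $\hat\bmm$ at $\bp=0$ gives
\begin{equation}
\label{w}
w_{\pm1}(p)=\tfrac14p^2[P^2+O(p)],\qquad \sum_{|j|\ge2}j^2w_j(p)=O(p^4).
\end{equation}
Hence $A(k^2)-A(0)=-\frac12P^2k^2\ln(1/|k|)+O(k^2)$.

For the Larmor-averaged interaction, the transverse block of $G$ becomes $\pi pe^{-p|s|}$ times the identity, the mixed blocks vanish, and the axial block is unchanged. Equation~(\ref{transverse}) then holds with $w_j$ equal to $p^2/2$ times the angular mean of $|\hat\bmm_j|^2$, where $R_\theta\bmm_\perp=\sum_je^{ij\theta}\bmm_j$. Equations~(\ref{convex}) and (\ref{G})--(\ref{w}) remain valid. For both interactions, the profile $m_0\be_x$ has $w_{\pm1}=p^2|\hat m_0|^2/4$ and no other weights, and the angular average of its field at $k=0$ is $(2\pi/3)m_0\be_x$. The remaining arguments are thus the same for both.

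\section{The optimal helix and its pitch}
\label{appC}

\begin{lemma}
\label{lem2}
For small $\gd>0$, the infimum $e_*$ is attained at a pair $(\Phi,\kappa)$ with $\kappa>0$. After a rotation and a choice of sign, $\Phi\to\Phi_0$ in the Schwartz topology as $\gd\to0$. Let $\Pe$ and $\Po$ be the parts of $\Phi$ even and odd in $\br$, and let $\bmm=\bM[\Phi]$. Then
\begin{equation}
\label{odd}
\|\Po\|_X+\|m_z\|_Y\lesssim\gd\kappa .
\end{equation}
\end{lemma}

{\it Proof.} The dipolar energy of a helix is $\lesssim\|\psi\|_{L^4}^4\lesssim1+W(\psi)-W_0$ in modulus. Comparison with $(\Phi_0,0)$ therefore gives $W(\psi)-W_0+k^2\|J\psi\|^2\lesssim\gd$ along a minimizing sequence. We rotate $\psi$ and choose its sign so that the nearest point of $\cV$ is $\Phi_0$. Then $(J\psi,J\Phi_0)=(\psi,J^2\Phi_0)\ge c$, so $k^2\lesssim\gd$. Compactness and lower semicontinuity yield a minimizer. The symmetry $(\psi(\br),k)\mapsto(\psi(-\br),-k)$ lets us take $\kappa\ge0$.

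Put $\Phi_\sigma=\Pe+\sigma\Po$, whose magnetization is $\bmm_\sigma=\bmm_\perp+\sigma\bmm_z$. The gradient of $e$ at a $T$-symmetric profile is $T$-symmetric, so it vanishes altogether at the minimizer:
\begin{equation}
\label{EL}
W'(\Phi_\sigma)+\kappa^2J^2\Phi_\sigma+2\gd(D_{\sigma\kappa}\bmm_\sigma)\cdot\bS\,\Phi_\sigma=0,\qquad\sigma=\pm1 .
\end{equation}
Let $\Sigma^t$ be the space normed by $\|h_0^{t/2}\cdot\|$. Since $J$ commutes with $h_0$, the operator $(2h_0+\kappa^2J^2)^{-1}$ maps $\Sigma^t$ to $\Sigma^{t+2}$ uniformly in $\kappa$. Since $D$ is bounded and commutes with $\nabla_\br^2$, the operator $D_\kappa$ is uniformly bounded on every Sobolev space $H^t$. The cubic terms of Eq.~(\ref{EL}) lie in $L^{4/3}\subset\Sigma^{-1/2}$, so $\Phi\in\Sigma^{3/2}$. Iterating with $H^t\cdot\Sigma^t\subset\Sigma^t$, valid for $t>1$, bounds $\Phi$ uniformly in every $\Sigma^t$. The convergence in $X$ given by Eq.~(\ref{growth}) then implies convergence in the Schwartz topology.

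In particular $P\ge c$. If $\kappa$ were zero, Appendix~\ref{appB} would give
\[
e(\Phi,k)+e(\Phi,-k)-2e(\Phi,0)=-\gd P^2k^2\ln(1/k)+O(k^2)<0
\]
for small $k>0$. Hence $\kappa>0$.

Finally, subtract the two equations (\ref{EL}) and pair the result with $\Po$. Odd functions are orthogonal to the kernel of $W''(\Phi_0)$, so the terms with $W'$ give at least $c\|\Po\|_X^2$. The $J^2$ term is nonnegative. Moreover $\bmm_z=2\re\Pe^\dagger\bS\Po$, so $\|m_z\|_Y\lesssim\|\Po\|$. By Eq.~(\ref{Dk}), the dipolar terms are $\lesssim\gd(\|\Po\|_X^2+\kappa\|\Po\|)$. This proves Eq.~(\ref{odd}). $\square$

Equations~(\ref{Fl}) and (\ref{odd}), together with $m_z\to0$ in the Schwartz topology, give
\begin{equation}
\label{Fbounds}
|B'(\kappa)|\le\int ds\,|s|F^{(1)}\lesssim\gd\kappa,\qquad
\int ds\,s^2\big(F^{(1)}+F^{(2)}\big)=o(1).
\end{equation}

{\it Proof of Theorem~\ref{thm2}.} Stationarity with respect to $\kappa^2$ reads
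\begin{equation}
\label{stat}
\tfrac12\|J\Phi\|^2+\gd\Big[A'(\kappa^2)+\frac{B'(\kappa)}{2\kappa}\Big]=0 .
\end{equation}
The term $B'/2\kappa$ is $o(1)$. So is the contribution of $|j|\ge2$ to $A'$, by Eq.~(\ref{w}) and dominated convergence. For $j=\pm1$ we split off $\frac14p^2P^2\,1_{p<1}$ from $w_j$ and apply dominated convergence to the rest. With $P_0=\int m_0$, this gives
\[
-2A'(\kappa^2)=P^2\Big(\ln\frac1\kappa-\frac12\Big)+\int_0^\infty\frac{dp}{p}\big(|\hat m_0|^2-P_0^2\,1_{p<1}\big)+o(1).
\]
The Bessel integral $\int_0^\infty[J_0(pr)-1_{p<1}]\,dp/p=\ln(2/r)-\gamma$ shows that the remaining integral equals $P_0^2[\ln(2/\bar r)-\gamma]$. Therefore
\begin{equation}
\label{prepitch}
\frac{\|J\Phi\|^2}{\gd P^2}=\ln\frac{2}{\kappa\bar r}-\gamma-\frac12+o(1).
\end{equation}
In particular, $\gd\ln(1/\kappa)$ tends to a positive constant.

It remains to find $\|J\Phi\|^2$ and $P$ to accuracy $o(\gd)$. The difference $\phi=\Phi-\Phi_0$ is orthogonal to the kernel of $W''(\Phi_0)$. By Eq.~(\ref{EL}) and Lemma~\ref{lem1}, $\|\phi\|_X\lesssim\gd$, and in the dual of $X$
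\[
W''(\Phi_0)\phi=-2\gd\,(D_0\,m_0\be_x)\cdot\bS\,\Phi_0+o(\gd).
\]
The operator $W''(\Phi_0)$ commutes with averaging over the polar angle of $\br$. This average turns the field into $(2\pi/3)m_0\be_x$, which is precisely the source produced by the shift $\gs\to\gs+2\pi\gd/3$. The angular average of $\phi$ thus equals, up to $o(\gd)$, the change of $\Phi_0$ under that shift.

The first variations of $\|J\Phi\|^2$, $P$, and $N$ at $\Phi_0$ involve only this average. The second-order terms are $o(\gd)$, since $\|J\phi\|^2\le\|\phi\|\,\|J^2\phi\|$. Hence $\|J\Phi\|^2=\tilde I+o(\gd)$ and $P=\tilde P+o(\gd)$, and Eq.~(\ref{prepitch}) becomes Eq.~(\ref{pitch}). For $q=0$ we have $a=b$, so $2\tilde I=\tilde P=N+o(\gd)$. $\square$

\section{A uniform bound on minimizers}
\label{appD}

For small $\gd$ and fixed $L$, the energy has a minimizer among admissible states of period $L$ and arbitrary phase $\alpha$. This follows from coercivity and the compact embedding of the energy space in $L^2\cap L^4$ on one period.

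\begin{lemma}
\label{lem3}
If $L\ge5\gd^{-1/2}$, every such minimizer obeys $\sup_z{\rm dist}_{L^2}(\Psi(z),\cV)\lesssim\gd^{1/4}$.
\end{lemma}

{\it Proof.} Let $\omega(z)=\frac12\|\partial_z\Psi\|^2+W(\Psi)-W_0\ge0$. By Eq.~(\ref{growth}), $\|\bM\|_{L^1}+\|\bM\|^2\lesssim1+\omega$. Comparison with $\Phi_0$ then gives $\av\omega\lesssim\gd$. Let $\eta(\ell)$ be the largest mean of $\omega$ over an interval of length $\ell$. This function is continuous, and $\eta(L/5)\lesssim\gd$.

Suppose that $\gd^{-1/2}\le\ell\le L/5$ and $\eta=\eta(\ell)\le1$. Take an interval attaining $\eta$. In the two adjacent intervals of length $\ell$, choose points $z_\pm$ at which $W-W_0\le\eta$. We modify $\Psi$ on $[z_-,z_+]$ in each period. Over a unit length at either end we interpolate linearly to the nearest point of $\cV$, and in between we move along $\cV$ at constant speed. In case (B) we change the sign of the state beyond $z_+$ if necessary, which alters only $\alpha$. By Eq.~(\ref{growth}), the new integral of $\omega$ over $[z_-,z_+]$ is $\lesssim\eta+1/\ell$.

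If $\tilde\bM$ is the new magnetization, $L\cD$ changes by $\frac12\int_{z_-}^{z_+}dz\,(\tilde\bM-\bM,D(\tilde\bM+\bM))$. Sources within distance $\ell$ of the interval contribute $O(\ell)$, because $D$ is bounded on $L^2$. The others contribute $O(1/\ell)$, because the real-space kernel is $O(|s|^{-3})$ and each block of length $\ell$ has $L^1$ norm $O(\ell)$. Minimality gives
\[
\ell\eta\lesssim\eta+1/\ell+\gd\ell,\qquad\text{and so}\qquad\eta\le C\gd .
\]
Thus $\eta(\ell)$ takes no value in $(C\gd,1]$, and continuity gives $\eta(\gd^{-1/2})\le C\gd$. The integral of $\omega$ over any unit interval is then $\lesssim\gd^{1/2}$. The distance $\rho(z)$ to $\cV$ satisfies $\rho^2+\rho'^2\lesssim\omega$, and the one-dimensional Sobolev inequality completes the proof. $\square$

\section{Proof of Theorem~\ref{thm1}}
\label{appE}

Let $\Psi$ be a minimizer as in Lemma~\ref{lem3}, and let $(\Phi,\kappa)$ be as in Lemma~\ref{lem2}.

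\subsection{Coordinates}

The orbit of $\Pe$ under $U=e^{i\chi}e^{i\theta J}$ converges smoothly to the embedded manifold $\cV$. By Lemma~\ref{lem3}, $\Psi(z)$ has a unique nearest point $U(z)\Pe$ on this orbit. This defines $\chi,\theta\in H^1_{\rm loc}$, with $u=e^{i\theta}$ periodic and with $\chi$ constant in case (B). Set
\begin{equation}
\sigma={\rm sgn}\,\theta',\qquad\delta=\theta'-\sigma\kappa,\qquad\Psi=U(\Phi_\sigma+\xi),
\end{equation}
where ${\rm sgn}\,0=1$. The local handedness $\sigma(z)$ is merely measurable, and neither it nor $\xi$ will be differentiated in $z$. The function $\zeta=\Psi-U\Pe$ is orthogonal to $Ui\Pe$ and $UiJ\Pe$. By parity, $\xi$ is then orthogonal to $i\Pe$ and $iJ\Pe$. Also, $\sup_z\|\xi\|=o(1)$.

With $u=\sum_ku_ke^{ikz}$, we measure the departure from a helix by
\[
\Delta=\sum_k(|k|-\kappa)^2|u_k|^2,\qquad
\Gamma=\sum_{|k|\ge\sqrt\kappa}k^2|u_k|^2,\qquad
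\Omega=\gd\Delta+\Gamma+\av{\chi'^2+Q(\xi)} .
\]
We shall prove that
\begin{equation}
\label{goal}
E[\Psi]\ge e_*+c\,\Omega .
\end{equation}

\subsection{Rigidity of the twist}

For every $s$,
\begin{align}
\av{\delta^2}&\lesssim\Delta,\label{r1}\\
\av{|u(z+s)-e^{i\sigma(z)\kappa s}u(z)|^2}&\lesssim s^2\Delta,\label{r2}\\
\av{|\sigma(z+s)-\sigma(z)|}&\lesssim(1+\kappa|s|)\Delta/\kappa^2 .\label{r3}
\end{align}
To see this, note that $e^{iks}-\cos\kappa s-i(k/\kappa)\sin\kappa s$ vanishes at $k=\pm\kappa$ and has $k$-derivative at most $2|s|$ in modulus. Parseval's identity gives
\[
\big\langle|u(z+s)-[\cos\kappa s+i(\theta'/\kappa)\sin\kappa s]u(z)|^2\big\rangle\le4s^2\Delta .
\]
Comparing moduli at $s=s_0=\pi/(2\kappa)$ yields Eq.~(\ref{r1}). Replacing $\theta'$ by $\sigma\kappa$ then yields Eq.~(\ref{r2}). For $|s|\le1/\kappa$, Eq.~(\ref{r2}) shows that $u(z+s+s_0)$ is within mean-square distance $O(\Delta/\kappa^2)$ of both $i\sigma(z+s)u(z+s)$ and $i\sigma(z)u(z+s)$. Since $\sigma=\pm1$, this proves Eq.~(\ref{r3}) for such $s$. The triangle inequality extends it to all $s$.

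We also need a pointwise bound. Split $u$ with a smooth low-pass filter that equals one for $|k|\le\sqrt\kappa$ and zero for $|k|\ge2\sqrt\kappa$. Because $|u|=1$, the low-frequency part has derivative $O(\sqrt\kappa)$. Hence $|\delta|\le C\sqrt\kappa+v$ for a function $v\ge0$ with $\av{v^2}\le\Gamma$, and
\begin{equation}
\label{r4}
\delta^2\lesssim\sqrt\kappa\,|\delta|+v^2 .
\end{equation}

\subsection{Local terms}

The coefficients of $W''(\Phi_\sigma)$ tend uniformly to those of $W''(\Phi_0)$, and $\Pe\to\Phi_0$. The expansion used in Lemma~\ref{lem1} therefore gives
\begin{equation}
\label{Wlow}
W(\Psi)\ge W(\Phi)+(W'(\Phi_\sigma),\xi)+cQ(\xi).
\end{equation}

For the axial kinetic energy, put $\Lambda=\chi'+\theta'J$, so that $\partial_z\Psi=Ui\Lambda\Pe+\zeta'$. Differentiating the two orthogonality relations for $\zeta$ and using parity, we get $(Ui\Lambda\Pe,\zeta')=(\Lambda^2\Pe,\xi)$. Next we use $\frac12\|\zeta'\|^2\ge(\Xi,\zeta')-\frac12\|\Xi\|^2$ with $\Xi=\kappa UiJ\Po$. This is an equality for helices of both signs. Integration by parts gives $\av{(\Xi,\zeta')}=\kappa\av{(\Lambda J\Po,\sigma\Po+\xi)}$. The $T$ symmetry implies $(\Pe,J\Pe)=(\Po,J\Po)=0$, and we have $\kappa|\theta'|-\kappa^2/2=(\theta'^2-\delta^2)/2$. Altogether,
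\[
\av{\tfrac12\|\partial_z\Psi\|^2}\ge\big\langle\tfrac12\theta'^2\|J\Phi\|^2+\tfrac12\chi'^2\|\Pe\|^2-\tfrac12\delta^2\|J\Po\|^2+(\Lambda^2\Pe+\kappa\Lambda J\Po,\xi)\big\rangle .
\]
Here $\|J\Po\|^2\le\|\Po\|\,\|J^2\Po\|\lesssim\gd\kappa$. The last term differs from $\kappa^2(J^2\Phi_\sigma,\xi)$ by at most $C\|\xi\|(\chi'^2+\delta^2+\kappa|\chi'|+\kappa|\delta|)$. Both errors have mean $o(1)\Omega$, by Eqs.~(\ref{r1}) and (\ref{r4}), $\sup\|\xi\|=o(1)$, and $\kappa=o(\gd)$. With $\lambda=\av{\theta'^2}-\kappa^2$ as before,
\begin{equation}
\label{Klow}
\av{\tfrac12\|\partial_z\Psi\|^2}\ge\tfrac12(\kappa^2+\lambda)\|J\Phi\|^2+\kappa^2\av{(J^2\Phi_\sigma,\xi)}+c\av{\chi'^2}-o(1)\Omega .
\end{equation}

\subsection{Dipolar energy of the twisted profile}

Let $\bM_0=R_\theta\bmm_\sigma$. We claim that
\begin{equation}
\label{D0}
\cD[\bM_0]\ge\cD[R_{\kappa z}\bmm]+\lambda\Big[A'(\kappa^2)+\frac{B'(\kappa)}{2\kappa}\Big]+c\,\big[\Delta+\Gamma\ln(1/\kappa)\big].
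\end{equation}

For the transverse part we use Eq.~(\ref{convex}) and keep only $j=1$ in the remainder. By Eq.~(\ref{w}), $w_1\ge cp^2$ for $p\le\sqrt\kappa$. The range $\kappa\le p\le2\kappa$ contributes at least $c(k^2-\kappa^2)^2/(k^2+\kappa^2)\ge c(|k|-\kappa)^2$ to the integral. For $|k|\ge\sqrt\kappa$, the range $\kappa\le p\le\sqrt\kappa$ contributes at least $ck^2\ln(1/\kappa)$. This gives the last term of Eq.~(\ref{D0}).

It remains to show that the terms containing $m_z$ equal their helical value plus $\lambda B'(\kappa)/2\kappa+o(1)\Delta$. The term with $D^{\rm loc}$ is constant. With $t=\theta(z+s)-\theta(z)$, the others are
\begin{equation}
\label{axial}
\int ds\,\Big\langle F_{\sigma(z)}(s,t)+\tfrac12[\sigma(z)\sigma(z+s)-1]\,(\bmm_z,G(s)R_t\bmm_z)\Big\rangle .
\end{equation}
By Eqs.~(\ref{G}), (\ref{odd}), and (\ref{r3}), the second part is $\lesssim\|m_z\|_Y^2\Delta/\kappa^2\lesssim\gd^2\Delta$ in modulus. In the first part, write $t=\sigma(z)\kappa s+\tau_1+\tau_2$, where
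\[
\tau_1=\int_0^sds'\,\delta(z+s'),\qquad\tau_2=\kappa\int_0^sds'\,[\sigma(z+s')-\sigma(z)].
\]
Equations~(\ref{r1}) and (\ref{r3}) give $\av{\tau_1^2}\lesssim s^2\Delta$ and $\av{|\tau_2|}\lesssim(|s|/\kappa+s^2)\Delta$. We drop $\tau_2$ at a cost $F^{(1)}|\tau_2|$, and linearize in $\tau_1$ at a cost $F^{(2)}\tau_1^2$.

The linear term is $\int_0^sds'\av{\partial_tF_{\sigma(z)}(s,\sigma(z)\kappa s)\,\delta(z+s')}$. In it we replace $\sigma(z)$ by $\sigma(z+s')$. By the Schwarz inequality and Eqs.~(\ref{r1}) and (\ref{r3}), this costs at most $CF^{(1)}(|s|/\kappa+s^2)\Delta$. After integration over $s$, all three costs are $o(1)\Delta$ by Eq.~(\ref{Fbounds}). Using Eq.~(\ref{B}) and its $k$-derivative, we find that expression (\ref{axial}) equals
\[
B(\kappa)+B'(\kappa)\av{\sigma\delta}+o(1)\Delta .
\]
Finally, $2\kappa\av{\sigma\delta}=\lambda-\av{\delta^2}$ and $|B'(\kappa)|\av{\delta^2}/\kappa\lesssim\gd\Delta$. This proves Eq.~(\ref{D0}).

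\subsection{Dipolar energy of the deformation}

Write $\bM=\bM_0+R_\theta(\bM_1+\bM_2)$, with $\bM_1=2\re\Phi_\sigma^\dagger\bS\xi$ and $\bM_2=\bM[\xi]$. Then $\|\bM_1\|_Y\lesssim\|\xi\|$, $\|\bM_2\|_Y\lesssim\|\xi\|_X^2$, and $\|\bM_2\|^2\le\|\xi\|_{L^4}^4$. The self-energy of $R_\theta(\bM_1+\bM_2)$ is $O(\av{Q(\xi)})$, because $D$ is bounded. By Eq.~(\ref{G}), so is the interaction of $R_\theta\bM_2$ with $\bM_0$.

In the interaction of $R_\theta\bM_1$ with $\bM_0$, we replace the source $\bM_0(z+s)$ by the helix $R_{\theta(z)+\sigma(z)\kappa s}\bmm_{\sigma(z)}$. By Eqs.~(\ref{G}), (\ref{r2}), and (\ref{r3}), the error is at most
\[
C\sqrt\Delta\int ds\,\av{|\bM_1|_s^2}^{1/2}(1+|s|)\Big(|\dot\bmm|_s+\frac{|m_z|_s}{\kappa}\Big)\lesssim\sqrt\Delta\,\av{\|\xi\|^2}^{1/2}.
\]
The last step uses the Schwarz inequality and Eq.~(\ref{odd}). After multiplication by $\gd$, these errors are $O(\sqrt{\gd})\,\Omega$. Hence
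\begin{equation}
\label{D1}
\gd\cD[\bM]\ge\gd\cD[\bM_0]+2\gd\big\langle\big((D_{\sigma\kappa}\bmm_\sigma)\cdot\bS\,\Phi_\sigma,\xi\big)\big\rangle-o(1)\Omega .
\end{equation}

\subsection{Conclusion}

Combine Eqs.~(\ref{Wlow}), (\ref{Klow}), (\ref{D0}), and (\ref{D1}). The terms linear in $\xi$ cancel by Eq.~(\ref{EL}), and those proportional to $\lambda$ cancel by Eq.~(\ref{stat}). Since $\gd\ln(1/\kappa)\ge c$, what remains is $E[\Psi]\ge e_*+[c-o(1)]\Omega$. This is Eq.~(\ref{goal}), for all $\gd$ below a threshold independent of $L$.

Now take any admissible state with $E\le e_*$, and let $L\ge5\gd^{-1/2}$ be a multiple of its period. By Eq.~(\ref{goal}), the minimum at period $L$ is at least $e_*$. The given state is therefore itself a minimizer, with $E=e_*$ and $\Omega=0$. Then $\xi=0$ and $\chi$ is constant, while Eqs.~(\ref{r1}) and (\ref{r3}) give $\theta'=\sigma\kappa$ with constant $\sigma$. The state thus has the form (\ref{helices}). Conversely, all states of that form have energy $e_*$ by symmetry. $\square$

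\end{document}
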